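\documentclass[11pt, a4paper, oneside, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Gleason's problem on convex domains]{Slice operators and the failure of \\ Gleason's problem on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

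\keywords{Gleason's problem, convex domain, slice, finitely generated ideal, Riesz product, Bochner--Martinelli form}
\subjclass[2020]{Primary 32A38, 46J15; Secondary 32A65, 43A46, 52A20}

\begin{abstract}
Gleason's problem is known to be solvable for $A(\Omega)$ and $H^\infty(\Omega)$ if $\Omega \subseteq \C^n$ is a bounded convex domain with $C^{1+\epsilon}$ boundary. We show that convexity alone does not suffice, and that $\epsilon$ cannot be taken to be $0.$ For every $n \Ge 12,$ there are bounded strictly convex domains $\Omega \subseteq \C^n$ with $C^1$ boundary, arbitrarily close to the unit ball, and functions $f \in A(\Omega)$ with $f(0)=0$ which do not belong to the ideal of $H^\infty(\Omega)$ generated by the coordinate functions. The maximal ideal of $A(\Omega)$ at the origin is then not finitely generated. This behavior is generic among the convex bodies which contain their projection onto a fixed complex $2$-plane. We also show that no bounded linear operator solves Gleason's problem on the unit ball of the symmetric $2 \times 2$ matrices, or on that of the $p \times q$ matrices with $p, q \Ge 2.$
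\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper gives a negative answer to Gleason's problem for bounded convex domains. We write $\mathbb D$ for the open unit disc, $\mathbb T$ for the unit circle, $\mathbb B$ for the closed unit ball of $\C^n,$ and $\|f\|_X$ for the supremum of $|f|$ on a set $X.$ For a bounded domain $\Omega$ in $\C^n,$ let $H^\infty(\Omega)$ be the algebra of bounded holomorphic functions on $\Omega,$ and let $A(\Omega)$ be the subalgebra of functions which extend continuously to $\overline{\Omega}.$ We begin by recalling the problem.

\begin{definition}
Let $\mathscr A$ be $A(\Omega)$ or $H^\infty(\Omega),$ and let $a \in \Omega.$ {\it Gleason's problem is solvable for $\mathscr A$ at $a$} if each $f \in \mathscr A$ can be written as
\begin{equation} \label{G}
f(Z)=f(a)+\sum_{j=1}^n (Z_j-a_j)g_j(Z), \quad Z \in \Omega,
\end{equation}
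with $g_1, \ldots, g_n \in \mathscr A.$
\end{definition}

Gleason \cite{G1964} raised the question for the ball, in connection with his theorem that a finitely generated maximal ideal gives rise to analytic structure in the spectrum. Leibenzon solved it for convex domains with $C^2$ boundary (see \cite{H1971}) by means of the functions
\begin{equation} \label{Leib}
g_j(Z)=\int_0^1 \partial_j f(a+t(Z-a))\,dt.
\end{equation}
The smoothness was lowered to $C^{1+\epsilon}$ by Grang\'e \cite{Gr1986} for $H^\infty(\Omega),$ and by Backlund and F\"allstr\"om \cite{BF1995} for $A(\Omega).$ Lemmers and Wiegerinck \cite{LW2002} extended both results to linearly convex domains with $C^{1+\epsilon}$ boundary. There are also positive results for strictly pseudoconvex domains \cite{O1971} and for several classes of domains in $\C^2$ (see \cite{FO1983, LW2001, N1985}). In the other direction, Backlund and F\"allstr\"om \cite{BF1998} found a non-convex $H^\infty$-domain of holomorphy on which the problem is not solvable.

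These results leave open whether a convex domain needs any boundary regularity. Grang\'e \cite{Gr1986} found a convex domain with $C^1$ boundary on which the functions \eqref{Leib} can be unbounded, but on his domain the problem can be solved in another way (see \cite[Section~6]{LW2002}). For matrix balls, solvability appears as an unverified hypothesis in the recent work of Kiri \cite[Theorem~C]{Ki2026}.

Part of our argument resembles the method of slices, which Bera, Chavan and Ghara \cite[Section~5]{BCG2023} used to treat Gleason's problem for Dirichlet-type spaces of the bidisc (see also \cite{BG2026}). They show that the slice map $f \mapsto f(0, \cdot)$ is contractive, obtain a solution at the origin from the two divisions in
\[
f(z)=f(0)+z_1\,\frac{f(z)-f(0, z_2)}{z_1}+z_2\,\frac{f(0, z_2)-f(0)}{z_2},
\]
and reach nearby points by perturbation. We use slices to get lower bounds. The slice map is the Fourier projection onto the functions which are constant along the discs in the face $\mathbb D \times \mathbb T$ of the bidisc. Applied to an arbitrary decomposition $f=f(0)+z_1g_1+z_2g_2,$ it determines the part $g_2(0, \cdot)$ of the solution. Thus every flat face of the boundary imposes a condition on all solutions. On the bidisc only two faces meet along the torus, and the conditions are compatible. We shall attach a slice operator to each face of a convex body on which $2N$ faces meet at a time, and show that the resulting conditions force every solution to have norm at least of the order of $N.$

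We need some definitions. A {\it convex body} is a compact convex set $K$ with nonempty interior $K^\circ.$ It is {\it strictly convex} if its boundary contains no line segment. We refer to \cite{S2014} for the standard facts on convex bodies. For $n \Ge 2,$ let
\[
\pi(Z)=(Z_1, Z_2, 0, \ldots, 0), \quad Z \in \C^n, \qquad \Pi=\pi(\C^n).
\]

\begin{definition}
Let $\mathscr K_n$ be the set of convex bodies $K \subseteq \C^n$ such that $0 \in K^\circ$ and $\pi(K) \subseteq K,$ endowed with the Hausdorff metric.
\end{definition}

The condition $\pi(K) \subseteq K$ makes the slice map $f \mapsto f \circ \pi$ contractive for $\|\cdot\|_K$ (cf. \cite[Lemma~5.4]{BCG2023}). The ball and the polydisc satisfy it. The nonempty compact convex sets satisfying it form a complete metric space, of which $\mathscr K_n$ is an open subset. Hence $\mathscr K_n$ is a Baire space.

\begin{definition}
Let $K$ be a convex body and let $a \in \Omega=K^\circ.$ The {\it Gleason constant} $\gamma(K, a) \in [0, \infty]$ is the infimum of the numbers $M$ such that every entire function $f$ satisfies \eqref{G} for some $g_j \in H^\infty(\Omega)$ with $\|g_j\|_\Omega \Le M\|f\|_K,$ $j=1, \ldots, n.$
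\end{definition}

The last part of the following lemma is the counterpart of the perturbation step in the proof of \cite[Theorem~2.3]{BCG2023}.

\begin{lemma} \label{basic}
For a convex body $K$ and $a \in \Omega=K^\circ,$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\gamma(K, a)<\infty,$
\item Gleason's problem is solvable for $H^\infty(\Omega)$ at $a,$
\item every $f \in A(\Omega)$ satisfies \eqref{G} for some $g_1, \ldots, g_n \in H^\infty(\Omega).$
\end{enumerate}
Moreover, the set of points $a \in \Omega$ with these properties is open.
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii) Let $f \in H^\infty(\Omega).$ For $0<r<1,$ the function $f(a+r(Z-a))$ is holomorphic near $K,$ so it is a uniform limit of polynomials on $K$ by the Oka--Weil theorem. Thus $f$ is the pointwise limit of a sequence of polynomials which is bounded on $K,$ and Montel's theorem gives \eqref{G}.

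(ii)$\Rightarrow$(iii) This is trivial.

(iii)$\Rightarrow$(i) The tuples $(f, g_1, \ldots, g_n)$ satisfying \eqref{G} form a closed subspace of $A(\Omega) \oplus H^\infty(\Omega)^n.$ It projects onto $A(\Omega),$ and the open mapping theorem applies.

Finally, (ii) says that $(c, g) \mapsto c+\sum_j (Z_j-a_j)g_j$ maps $\C \oplus H^\infty(\Omega)^n$ onto $H^\infty(\Omega).$ This operator is norm continuous in $a,$ and the surjections between two Banach spaces form an open set.
\end{proof}

\section{Statements of main theorems}

Our first result shows, in a simple case, what happens when many faces meet. Let $\mathrm{Sym}_2 \cong \C^3$ be the space of complex symmetric $2 \times 2$ matrices, and let $\mathcal R$ be its open unit ball for the operator norm. A {\it linear solution} of Gleason's problem on $\Omega$ at $a$ is a bounded linear map $f \mapsto (g_1, \ldots, g_n)$ from $A(\Omega)$ into $H^\infty(\Omega)^n$ satisfying \eqref{G}.

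\begin{theorem} \label{thm-linear}
Gleason's problem on $\mathcal R$ has no linear solution at $0.$
\end{theorem}

In higher dimensions we can exclude all solutions, linear or not. The main step is quantitative.

\begin{theorem} \label{thm-constant}
Let $n \Ge 12.$ For every $M \Ge 1,$ the set of $K \in \mathscr K_n$ with $\gamma(K, 0) \Ge M$ is dense in $\mathscr K_n.$
\end{theorem}

The following is the principal result of the paper.

\begin{theorem}[Failure of Gleason's problem] \label{thm-main}
Let $n \Ge 12.$ There is a dense $G_\delta$ subset of $\mathscr K_n$ such that, for every $K$ in it and $\Omega=K^\circ,$ we have the following:
\begin{enumerate}[\rm(i)]
\item $K$ is strictly convex and has $C^1$ boundary,
\item for every $a \in \Omega \cap \Pi,$ there is an $f \in A(\Omega)$ for which \eqref{G} has no solution $g_1, \ldots, g_n \in H^\infty(\Omega).$
\end{enumerate}
In particular, there are bounded strictly convex domains $\Omega$ with $C^1$ boundary, arbitrarily close to the unit ball, on which Gleason's problem at $0$ is solvable neither for $A(\Omega)$ nor for $H^\infty(\Omega).$
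\end{theorem}

\begin{remark}
Thus $C^{1+\epsilon}$ cannot be replaced by $C^1$ in the theorems of \cite{BF1995, Gr1986, LW2002}. We also note that \cite[Theorem~2.1]{P2026} asserts solvability in $A^k(\overline{\Omega}),$ $k \Ge 0,$ for pseudoconvex domains with a Stein neighborhood basis. Since convex bodies have such a basis, Theorem~\ref{thm-main} shows that the case $k=0$ of this assertion does not hold in that generality.
\end{remark}

The three theorems are proved in Sections~\ref{S3}--\ref{S5} (see Corollaries~\ref{coro-matrix} and \ref{coro-ideal} for consequences). Sections~\ref{S4} and \ref{S5} do not depend on Section~\ref{S3}. The last section lists some questions which our method does not answer.

\section{Proof of Theorem~\ref{thm-linear} and a consequence} \label{S3}

The proof begins with the familiar device of averaging an operator over a compact group (cf. \cite{Ru1962a}).

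\begin{proof}[Proof of Theorem~\ref{thm-linear}]
The trace form is nondegenerate on $\mathrm{Sym}_2.$ A linear solution is therefore a bounded linear map $L$ from $A(\mathcal R)$ to the bounded holomorphic $\mathrm{Sym}_2$-valued functions such that
\begin{equation} \label{trace}
f(z)-f(0)=\tr(z\,Lf(z)), \quad z \in \mathcal R.
\end{equation}
Suppose that $L$ exists. For $u \in U(2),$ let $\rho_u(z)=uzu^t.$ The operator $f \mapsto u^t\big(L(f \circ \rho_u^{-1}) \circ \rho_u\big)u$ also satisfies \eqref{trace}. After averaging these operators over $U(2),$ we may assume that
\begin{equation} \label{equiv}
L(f \circ \rho_u)(z)=u^t\,Lf(\rho_u z)\,u, \quad u \in U(2).
\end{equation}
Taking $u$ scalar, we see that $L$ maps homogeneous polynomials to homogeneous polynomials. Since the polynomials are dense in $A(\mathcal R),$ every $Lf$ is continuous on $\overline{\mathcal R}.$ Hence there is a $\mathrm{Sym}_2$-valued measure $\mu$ on $\overline{\mathcal R}$ with $Lf(I)=\int f\,d\mu,$ where $I$ is the identity matrix.

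For a unit vector $v \in \R^2,$ consider the face $F_v=\{z \in \overline{\mathcal R} : zv=v\}.$ The functions $f_m(z)=2^{-m}(1+v^tzv)^m$ converge boundedly on $\overline{\mathcal R}$ to the indicator function of $F_v.$ Thus $Lf_m(I) \to \mu(F_v),$ and \eqref{trace} gives $\tr \mu(F_v)=1.$

Let $v' \in \R^2$ be a unit vector orthogonal to $v.$ If $u=vv^t+e^{i\theta}v'v'^t,$ then $f_m \circ \rho_u=f_m.$ By \eqref{equiv}, the slice
\[
s \longmapsto v^t\,Lf_m(vv^t+s\,v'v'^t)\,v, \quad s \in \overline{\mathbb D},
\]
is a rotation invariant function in $A(\mathbb D),$ and so it is constant. By \eqref{trace}, its value at $s=0$ is $1-2^{-m}.$ Evaluating at $s=1$ and letting $m \to \infty,$ we get $v^t\mu(F_v)v=1.$

The sets $F_v \setminus \{I\}$ are disjoint for non-parallel $v.$ Therefore $\mu(F_v)$ equals $\sigma:=\mu(\{I\})$ for all but countably many $v.$ For an orthonormal pair $v, v'$ outside the exceptional set, we obtain $1=\tr \sigma=v^t\sigma v+v'^t\sigma v'=2,$ a contradiction.
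\end{proof}

\begin{corollary} \label{coro-matrix}
For $p, q \Ge 2,$ Gleason's problem on the open unit ball of the $p \times q$ matrices has no linear solution at $0.$
\end{corollary}
\begin{proof}
Embed $\mathrm{Sym}_2$ as the upper left corner. Taking the symmetric part of this corner defines a contractive linear projection $r$ onto $\mathrm{Sym}_2.$ Applying a linear solution to $f \circ r,$ $f \in A(\mathcal R),$ and restricting to $\mathcal R$ would give a linear solution on $\mathcal R.$
\end{proof}

\section{Proof of Theorem~\ref{thm-constant}} \label{S4}

We use three groups of variables $z \in \C^2,$ $\zeta \in \C^4$ and $w \in \C^6.$ We start with a polytope in the variables $z.$ The variables $\zeta$ serve to replace each of its facets by many copies, so that $2N$ copies meet at a time. The variables $w$ provide the slice operators. Both $\zeta$ and $w$ are of size $O(1/N)$ on the set where solutions are tested, so their terms in \eqref{G} are negligible.

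The proof needs five lemmas. The first one concerns the variables $w.$ Let $\Gamma$ be a free abelian group of finite rank, with dual group $\widehat{\Gamma}.$ For a finite set $\Lambda \subseteq \Gamma$ and $c \in \C^\Lambda,$ put
\[
\|c\|_\Lambda=\max_{\chi \in \widehat{\Gamma}} \Big|\sum_{\lambda \in \Lambda} c_\lambda \chi(\lambda)\Big|.
\]
If $\Gamma'$ is a subgroup of $\Gamma$ and $\chi : \Gamma' \to \mathbb T$ is a character, then
\begin{equation} \label{subgroup}
\Big|\sum_{\lambda \in \Lambda \cap \Gamma'} c_\lambda \chi(\lambda)\Big| \Le \|c\|_\Lambda.
\end{equation}
To see this, extend $\chi$ to $\Gamma$ and average over the annihilator of $\Gamma'.$ For $\Gamma=\mathbb Z^2$ and $\Gamma'=\{0\} \times \mathbb Z,$ this is the contractivity of the slice map of the bidisc.

The lemma realizes $(\C^\Lambda, \|\cdot\|_\Lambda)$ as a complemented space of holomorphic functions on a convex set. The point is that the dimension and the constants do not depend on $\Lambda.$ Riesz products enter as in the theory of Sidon sets (see \cite[Section~5.7]{Ru1962b}).

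\begin{lemma} \label{lem-param}
For every nonempty finite set $\Lambda \subseteq \Gamma$ and every $\epsilon>0,$ there are a compact convex set $W \subseteq \{w \in \C^6 : |w| \Le \epsilon\},$ entire functions $u_\lambda,$ and complex measures $\nu_\lambda$ on $W,$ $\lambda \in \Lambda,$ such that
\begin{enumerate}[\rm(i)]
\item $\int u_{\lambda'}\,d\nu_\lambda$ is $1$ if $\lambda=\lambda',$ and $0$ otherwise,
\item $\|\sum_\lambda c_\lambda u_\lambda\|_W \Le \|c\|_\Lambda$ for every $c \in \C^\Lambda,$
\item $\|(\int g\,d\nu_\lambda)_\lambda\|_\Lambda \Le 5\|g\|_W$ for every $g$ holomorphic near $W.$
\end{enumerate}
\end{lemma}
\begin{proof}
We may ignore $\epsilon,$ since $W$ can be dilated afterwards. Let $B \subseteq \Gamma$ be a cube with respect to some basis, and put
\[
r_\lambda=\frac{|\{(p, q) \in B^2 : p-q=\lambda\}|}{|B|}, \qquad G=\{(p, q) \in B^2 : p-q \in \Lambda\}.
\]
As $B$ grows, $r_\lambda \to 1.$ Fix $B$ so large that the diagonal operator $(r_\lambda)$ on $(\C^\Lambda, \|\cdot\|_\Lambda)$ is at distance less than $1/10$ from the identity. Let $t_p,$ $p \in B,$ be distinct positive powers of $10,$ and define vectors in $\R^6$ by
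\[
\eta'_p=(1, t_p, t_p^2, 0, 0, t_p^3), \quad \eta''_q=(0, 0, 0, t_q, t_q^2, t_q^3), \quad \eta_{pq}=\eta'_p+\eta''_q.
\]
Let $\Sigma$ be the cone of all $s \in \R^6$ such that $\eta_{pq} \cdot s \Le 0$ for every $(p, q) \in G.$ For $R>0,$ set
\[
W=\{s+iy : s \in \Sigma, ~|s| \Le R, ~y \in [-R, R]^6\}, \qquad u_\lambda(w)=\frac{1}{|B|}\sum_{\substack{p, q \in B \\ p-q=\lambda}} e^{\eta_{pq} \cdot w}.
\]
Let $\mathbb E$ denote the average over $y \in [-R, R]^6,$ and let $\hat{g}(\eta)=\mathbb E\,g(iy)e^{-i\eta \cdot y}.$ We shall take $R$ large.

\smallskip
{\it Step 1. Proof of {\rm (ii)}.} Let $f(\chi)=\sum_\lambda c_\lambda \chi(\lambda).$ For $y \in \R^6,$
\[
\sum_\lambda c_\lambda u_\lambda(iy)=\frac{1}{|B|}\int_{\widehat{\Gamma}} f(\chi) \Big(\sum_{p \in B} \overline{\chi(p)}e^{i\eta'_p \cdot y}\Big)\Big(\sum_{q \in B} \chi(q)e^{i\eta''_q \cdot y}\Big) d\chi.
\]
By the Cauchy--Schwarz inequality, this has modulus at most $\|c\|_\Lambda.$ For $s \in \Sigma,$ the function $\theta \mapsto \sum_\lambda c_\lambda u_\lambda(\theta s+iy)$ is bounded and holomorphic for $\re \theta \Ge 0.$ The maximum principle for the half-plane gives (ii).

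\smallskip
{\it Step 2. Separation of frequencies.} For $d=0, 1,$ let $\mathcal M_d$ be the set of $m \in \{-1, 0, 1\}^B$ with $\sum_p m_p=d.$ Let $\mathbf e_p \in \mathcal M_1$ be the unit vectors, and put
\[
\eta(m, m')=\sum_p m_p\eta'_p+\sum_q m'_q\eta''_q.
\]
Call a pair $(m, m') \in \mathcal M_1^2$ {\it extraneous} if it is not of the form $(\mathbf e_p, \mathbf e_q)$ with $(p, q) \in G.$ We claim that for every extraneous pair there is an $s \in \Sigma$ with $\eta(m, m') \cdot s>0.$

We first attach to each $m \in \mathcal M_1$ a monic cubic polynomial $\psi_m$ which is nonnegative on $[0, \infty).$ For $m=\mathbf e_p,$ let $\psi_m(t)=t(t-t_p)^2.$ For any other $m,$ we choose it so that
\begin{equation} \label{negative}
\sum_p m_p\psi_m(t_p)<0.
\end{equation}
Let $\theta_1>\theta_2$ be the two largest numbers $t_p$ with $m_p \neq 0,$ and call $m_p$ the sign of $t_p.$ The numbers $t_p<\theta_2$ have sum at most $\theta_2/9.$ There are three cases.
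\begin{enumerate}
\item[$\bullet$] If $\theta_1$ has sign $-1,$ then $\psi_m(t)=t^3$ satisfies \eqref{negative}.
\item[$\bullet$] If $\theta_1$ and $\theta_2$ have signs $1$ and $-1,$ let $\psi_m(t)=t(t-\theta_1)^2.$ The sum in \eqref{negative} is at most $\theta_1^2\theta_2(-\frac{81}{100}+\frac19)<0.$
\item[$\bullet$] If both have sign $1,$ then, since $\sum_{t_p<\theta_1} m_p=0,$
\[
\sum_p m_p(t_p-\theta_1)^2=-\sum_{t_p<\theta_1} m_pt_p(2\theta_1-t_p) \Le -\theta_1\theta_2+\tfrac29\theta_1\theta_2<0.
\]
So $\psi_m(t)=(t+b)(t-\theta_1)^2$ satisfies \eqref{negative} for large $b>0.$
\end{enumerate}
Now let $(m, m')$ be extraneous, and let $c_0 \Ge 0$ be the minimum of $\psi_m(t_p)+\psi_{m'}(t_q)$ over $(p, q) \in G.$ Since both cubics are monic, there is an $s \in \R^6$ such that
\[
\eta_{pq} \cdot s=c_0-\psi_m(t_p)-\psi_{m'}(t_q), \quad p, q \in B.
\]
Then $s \in \Sigma.$ As $\eta(m, m')=\sum_{p, q} m_pm'_q\eta_{pq},$ we have
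\[
\eta(m, m') \cdot s=c_0-\sum_p m_p\psi_m(t_p)-\sum_q m'_q\psi_{m'}(t_q).
\]
Both sums are nonpositive. If $m$ or $m'$ is not a unit vector, one of them is negative. Otherwise $(m, m')=(\mathbf e_p, \mathbf e_q)$ with $(p, q) \notin G,$ and then $c_0>0.$ This proves the claim.

\smallskip
{\it Step 3. Extraneous frequencies are negligible.} Let $\eta=\eta(m, m')$ for an extraneous pair. Take $s \in \Sigma$ with $|s|=1$ and $\beta:=\eta \cdot s>0.$ For $g$ holomorphic near $W,$ let
\[
h(\theta)=\mathbb E\,g(\theta s+iy)e^{-\eta \cdot (\theta s+iy)}, \quad 0 \Le \theta \Le R.
\]
On the integrand, $\partial_\theta$ acts as $-i\sum_j s_j\partial_{y_j}.$ Integrating the $j$-th term in $y_j,$ we get $|h'(\theta)| \Le 6R^{-1}e^{-\beta\theta}\|g\|_W.$ Also, $|h(R)| \Le e^{-\beta R}\|g\|_W.$ Hence
\begin{equation} \label{small}
|\hat{g}(\eta)|=|h(0)| \Le \Big(e^{-\beta R}+\frac{6}{\beta R}\Big)\|g\|_W.
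\end{equation}

\smallskip
{\it Step 4. The measures.} For $x \in \mathbb T^B$ and $d=0, 1,$ let
\[
\kappa_d(x)=\frac{1}{2\pi}\int_0^{2\pi} e^{-id\theta}\prod_{p \in B}\big(1+\re(e^{i\theta}x_p)\big)\,d\theta=\sum_{m \in \mathcal M_d} 2^{-\sum_p |m_p|}\,x^m.
\]
The product is nonnegative, so $|\kappa_1| \Le \kappa_0.$ Given $\chi \in \widehat{\Gamma},$ put $x_p=\chi(p)e^{-i\eta'_p \cdot y}$ and $x'_q=\overline{\chi(q)}e^{-i\eta''_q \cdot y}.$ Below, $o(1)$ refers to $R \to \infty$ and is uniform in $\chi$ and $g.$

The second and fourth coordinates of $\eta(m, m')$ show that this vector vanishes only if $m=m'=0.$ Therefore $\mathbb E\,\kappa_0(x)\kappa_0(x')=1+o(1).$ On the other hand, \eqref{small} gives
\[
\mathbb E\,g(iy)\kappa_1(x)\kappa_1(x')=\frac14\sum_{(p, q) \in G} \chi(p-q)\,\hat{g}(\eta_{pq})+o(1)\|g\|_W.
\]
Define measures $\nu^0_\lambda$ on $W$ by $\int g\,d\nu^0_\lambda=\sum_{p-q=\lambda} \hat{g}(\eta_{pq}).$ For large $R,$ the last two estimates yield
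\[
\Big\|\Big(\int g\,d\nu^0_\lambda\Big)_\lambda\Big\|_\Lambda \Le \frac92\|g\|_W.
\]
Since the vectors $\eta_{pq}$ are distinct, the matrix $U=(\int u_{\lambda'}\,d\nu^0_\lambda)_{\lambda, \lambda'}$ tends to the diagonal matrix $(r_\lambda)$ as $R \to \infty.$ For large $R$ it is thus invertible on $(\C^\Lambda, \|\cdot\|_\Lambda),$ with $\|U^{-1}\| \Le 10/9.$ The measures $(\nu_\lambda)=U^{-1}(\nu^0_\lambda)$ satisfy (i) and (iii).
\end{proof}

We turn to the variables $z \in \C^2=\R^4.$ The facets of a simplicial polytope in $\R^4$ are tetrahedra. We call its two-dimensional faces {\it triangles}. Each triangle lies in exactly two facets.

\begin{lemma} \label{lem-polytope}
Let $K_0 \subseteq \C^2$ be a convex body with $0 \in K_0^\circ,$ and let $0<\rho<1.$ There is a simplicial polytope $P$ with rational vertices such that $\rho K_0 \subseteq P^\circ$ and $P \subseteq K_0,$ and whose facets $\alpha$ carry signs $\varepsilon_\alpha=\pm 1$ which are opposite for any two facets sharing a triangle.
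\end{lemma}
\begin{proof}
Take a polytope $P_0 \subseteq K_0^\circ$ with $\rho K_0 \subseteq P_0^\circ.$ Adding a vertex slightly beyond a relative interior point of a face performs the stellar subdivision of the boundary at that face (see \cite{ES1974}). Do this for the faces of $P_0$ of dimensions $3,$ $2$ and $1,$ in this order. The result is a polytope $P,$ as close to $P_0$ as we wish, whose boundary complex is isomorphic to the barycentric subdivision of that of $P_0.$ Since $P$ is simplicial, a small perturbation makes its vertices rational without changing this complex.

Order the vertices of each facet $\alpha$ by the dimensions of the faces of $P_0$ which they represent. Let $\varepsilon_\alpha=1$ if this order agrees with the orientation of $\partial P,$ and let $\varepsilon_\alpha=-1$ otherwise. The ordered vertex lists of two adjacent facets differ in exactly one place, so they induce the same orientation on the common triangle. The orientations inherited from $\partial P$ induce opposite ones. Hence the signs are opposite.
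\end{proof}

Fix such a polytope $P.$ For its vertices $v,$ choose vectors $e_v \in \mathbb Q^4$ with $|e_v| \Le 1,$ any four of which are linearly independent. Given an integer $N \Ge 5$ and a rational number $0<\delta \Le N^{-2},$ consider the points
\[
\xi(v, t)=\big((1-\delta^2t^2)v, ~\delta te_v\big) \in \C^2 \times \R^4, \quad t=1, \ldots, N.
\]
A {\it cell} over a facet $\alpha$ is a tetrahedron $S$ with vertices $\xi(v, t_v),$ one for each vertex $v$ of $\alpha.$ We put $\varepsilon_S=\varepsilon_\alpha.$ A {\it wall} $T$ over a triangle $\tau$ is defined in the same way. There are $N^4$ cells over each facet and $N^3$ walls over each triangle. Let $\mathcal S$ be the set of all cells, and let $\mathcal S_T$ be the set of cells which have the wall $T$ as a face. Then $\mathcal S_T$ consists of $N$ cells of each sign, so
\begin{equation} \label{balance}
\sum_{S \in \mathcal S_T} \varepsilon_S=0.
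\end{equation}

From now on, $\Gamma \cong \mathbb Z^9$ is the additive group of the functions
\[
\lambda(z, \zeta)=m_0+(m_1+im_2)z_1+(m_3+im_4)z_2+\sum_{j=1}^4 m_{4+j}\zeta_j, \quad m_0, \ldots, m_8 \in \mathbb Z,
\]
on $\C^2 \times \C^4.$ Note that $\re \lambda$ does not depend on $\im \zeta.$ The map $\lambda \mapsto \re \lambda$ identifies $\Gamma$ with the group of affine functions on $\C^2 \times \R^4=\R^8$ having integer coefficients.

\begin{lemma} \label{lem-affine}
Let $C$ be a compact subset of $P^\circ \times \R^4.$ For each $N$ and all sufficiently small $\delta,$ there are $\lambda_S \in \Gamma,$ $S \in \mathcal S,$ such that
\begin{enumerate}[\rm(i)]
\item $\re \lambda_S$ vanishes at the vertices of $S,$ and is positive at all other points $\xi(v, t)$ and on $C \cup (P \times \{0\}),$
\item for every wall $T,$ each $\lambda_S$ with $S \in \mathcal S_T$ is a rational linear combination of any six members of the family $(\lambda_{S'})_{S' \in \mathcal S_T}.$
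\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the cell over $\alpha$ with vertices $\xi(v, t_v).$ The vectors $(v, 0)$ and $(0, e_v),$ where $v$ runs over the vertices of $\alpha,$ form a basis of $\R^8.$ Define a real linear functional $\ell_S$ by
\[
\ell_S(v, 0)=\frac{1}{1+\delta^2t_v^2}, \qquad \ell_S(0, e_v)=\frac{2\delta t_v}{1+\delta^2t_v^2}.
\]
For these $v,$ we have $\ell_S(v, 0)<1$ and
\[
1-\ell_S(\xi(v, t))=\frac{\delta^2(t-t_v)^2}{1+\delta^2t_v^2}.
\]
As $\delta \to 0,$ $\ell_S$ tends to the linear functional of $z$ which equals $1$ on $\alpha.$ That functional is less than $1$ on $C$ and at the other vertices of $P.$ Hence, for small $\delta,$ the function $1-\ell_S$ has the properties required of $\re \lambda_S$ in (i).

For a cell or a wall $X,$ let $\mathcal N_X$ be the space of real affine functions on $\R^8$ vanishing on $X.$ It is defined over $\mathbb Q,$ and has dimension $5$ for a cell and $6$ for a wall. We have shown that (i) defines a nonempty open cone in $\mathcal N_S.$ In particular, the spaces $\mathcal N_S,$ $S \in \mathcal S_T,$ are distinct hyperplanes of $\mathcal N_T.$

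Given six distinct hyperplanes $H_1, \ldots, H_6$ of $\mathcal N_T,$ there is a basis $x_1, \ldots, x_6$ with $x_j \in H_j.$ Indeed, take $x_1 \in H_1 \setminus H_6,$ and choose $x_2, \ldots, x_5$ successively so as to keep linear independence. The span of these five vectors is not $H_6,$ so $x_6$ can be chosen as well. Thus, for any six cells in a set $\mathcal S_T,$ linear dependence of the corresponding functions defines a proper algebraic subset of $\prod_S \mathcal N_S.$ Choose a rational point of the product of the open cones outside these finitely many subsets, and clear denominators.
\end{proof}

We next cut off the edges of the cells and thicken the cells in the directions $\im \zeta.$ For a facet $\alpha,$ let $\alpha'$ be the set of points of $\alpha$ whose barycentric coordinates satisfy $b_u+b_v \Ge 1/N$ for all $u \neq v.$ At least three coordinates of such a point are positive. For a triangle $\tau \subseteq \alpha,$ the set $\tau'=\tau \cap \alpha'$ consists of the points of $\tau$ with all three coordinates at least $1/N,$ so it does not depend on $\alpha.$ Let $Q=[-1/N, 1/N]^4.$ For a cell $S$ over $\alpha,$ define $\iota_S : \alpha \times Q \to \C^2 \times \C^4$ by
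\[
\iota_S\Big(\sum_v b_vv, ~y\Big)=\sum_v b_v\,\xi(v, t_v)+(0, iy).
\]
If $T$ is a wall over $\tau,$ then the maps $\iota_S,$ $S \in \mathcal S_T,$ agree on $\tau \times Q.$ We put
\[
Y_S=\iota_S(\alpha' \times Q), \qquad Y_T=\iota_S(\tau' \times Q) ~~(S \in \mathcal S_T), \qquad D=\conv \bigcup_{S \in \mathcal S} Y_S.
\]
Note that $\re \lambda_S \Ge 0$ on $D$ for every $S.$

The next lemma turns \eqref{balance} into a bound which does not depend on $N.$

\begin{lemma} \label{lem-peak}
Let $\lambda_S$ be as in Lemma~\ref{lem-affine}. There is a polynomial $\phi$ in one variable, with $\phi(0)=0$ and $\phi(1)=1,$ such that
\[
\Big|\sum_{S \in \mathcal S} \varepsilon_S\,\phi(\chi(\lambda_S))\Big| \Le 6
\]
for every homomorphism $\chi : \Gamma \to \C \setminus \{0\}$ which satisfies, for some $x \in D,$
\begin{equation} \label{dominated}
|\chi(\lambda_S)| \Le e^{-\re \lambda_S(x)}, \quad S \in \mathcal S.
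\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal T \subseteq \overline{\mathbb D}^{\mathcal S}$ be the closure of the set of tuples $(\chi(\lambda_S))_S$ with $\chi$ as above. For $t \in \mathcal T,$ let $\mathcal S(t)$ be the set of cells $S$ for which $t_S$ is a root of unity. We claim that
\begin{equation} \label{five}
\Big|\sum_{S \in \mathcal S(t)} \varepsilon_S\Big| \Le 5.
\end{equation}
We may assume that $\mathcal S(t)$ contains six cells $S_1, \ldots, S_6.$ Since $D$ is compact, there is an $x \in D$ with $|t_S| \Le e^{-\re \lambda_S(x)}$ for all $S.$ So $\re \lambda_S(x)=0$ for $S \in \mathcal S(t).$ After discarding $\im \zeta,$ we can write $x$ as a convex combination, with positive weights, of at least three distinct points $\xi(\cdot, \cdot).$ By Lemma~\ref{lem-affine}(i), these are vertices of every cell in $\mathcal S(t).$ Thus $\mathcal S(t) \subseteq \mathcal S_T$ for some wall $T.$

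Conversely, let $S \in \mathcal S_T.$ By Lemma~\ref{lem-affine}(ii), $m\lambda_S=\sum_j m_j\lambda_{S_j}$ for some integers $m \Ge 1$ and $m_1, \ldots, m_6.$ By continuity, $t_S^m=\prod_j t_{S_j}^{m_j},$ and so $t_S$ is a root of unity. Hence $\mathcal S(t)=\mathcal S_T,$ and \eqref{five} follows from \eqref{balance}.

We finish as in the proof of Mazur's lemma. As $\phi$ runs over the polynomials with $\phi(0)=0$ and $\phi(1)=1,$ the functions $\Psi_\phi(t)=\sum_S \varepsilon_S\phi(t_S)$ form a convex subset of $C(\mathcal T).$ Suppose that this set misses the open ball of radius $6.$ By the Hahn--Banach theorem, there is a measure $\mu$ on $\mathcal T$ of norm $1$ such that $\re \int \Psi_\phi\,d\mu \Ge 6$ for all such $\phi.$ Take $\phi(s)=2^{-m}s^{q!}(1+s^{q!})^m.$ Let $m \to \infty$ and then $q \to \infty.$ These polynomials converge boundedly on $\overline{\mathbb D}$ to the indicator function of the set of roots of unity. Dominated convergence and \eqref{five} give $5 \Ge 6,$ a contradiction.
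\end{proof}

The last lemma contains the obstruction. It says that approximate solutions of $z_1\sigma_1+z_2\sigma_2=\varepsilon_S$ on the sets $Y_S$ cannot nearly cancel along the walls.

\begin{lemma} \label{lem-Stokes}
There is a constant $C_P,$ depending only on $P,$ such that the following holds for each $N$ and all sufficiently small $\delta.$ Let $A \Ge 1.$ Suppose that $\sigma_{S, 1}$ and $\sigma_{S, 2}$ are holomorphic near $Y_S,$ $S \in \mathcal S,$ and that for $j=1, 2,$ all cells $S$ and all walls $T,$
\begin{gather}
|z_1\sigma_{S, 1}+z_2\sigma_{S, 2}-\varepsilon_S| \Le A/N \quad \mbox{on } Y_S, \label{H1} \\
|\sigma_{S, j}| \Le A \quad \mbox{on } Y_S, \qquad \Big|\sum_{S \in \mathcal S_T} \sigma_{S, j}\Big| \Le A \quad \mbox{on } Y_T. \label{H2}
\end{gather}
Then $N \Le C_PA.$
\end{lemma}
\begin{proof}
Write $dz=dz_1 \wedge dz_2$ and $d\zeta=d\zeta_1 \wedge \cdots \wedge d\zeta_4.$ The Bochner--Martinelli form
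\[
\omega=\frac{(\bar{z}_1\,d\bar{z}_2-\bar{z}_2\,d\bar{z}_1) \wedge dz}{4\pi^2|z|^4}
\]
satisfies $\int_{\partial P} \omega=1.$ For $z \neq 0,$ let
\[
\Theta=\omega \wedge d\zeta, \qquad \Theta_1=\frac{\bar{z}_2\,dz \wedge d\zeta}{4\pi^2|z|^2}, \qquad \Theta_2=-\frac{\bar{z}_1\,dz \wedge d\zeta}{4\pi^2|z|^2}.
\]
A direct computation gives $d\Theta_j=z_j\Theta.$ Since $\Theta_j$ has bidegree $(6, 0),$ for holomorphic $\sigma_1, \sigma_2$ we have
\begin{equation} \label{exact}
d(\sigma_1\Theta_1+\sigma_2\Theta_2)=(z_1\sigma_1+z_2\sigma_2)\Theta.
\end{equation}

Orient $\alpha'$ as a part of $\partial P,$ and $\alpha' \times Q$ as a product. The boundary of $\alpha' \times Q$ consists of the four sets $\tau' \times Q$ and a remainder $E_\alpha.$ In what follows, $\alpha$ is the facet under $S,$ and the implied constants depend only on $P.$ We claim that, for small $\delta,$
\begin{gather}
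\frac{1}{N^4|Q|}\sum_{S \in \mathcal S} \int_{\alpha' \times Q} \iota_S^*\Theta=1+O(1/N), \qquad \int_{\alpha' \times Q} |\iota_S^*\Theta|=O(|Q|), \label{E1} \\
\int_{\tau' \times Q} |\iota_S^*\Theta_j|=O(|Q|), \qquad \int_{E_\alpha} |\iota_S^*\Theta_j|=O(|Q|/N). \label{E2}
\end{gather}
For fixed $N,$ these finitely many integrals are continuous in $\delta.$ It therefore suffices to consider $\delta=0,$ when $\iota_S(z, y)=(z, iy)$ and $\iota_S^*d\zeta=dy_1 \wedge \cdots \wedge dy_4.$ The first expression in \eqref{E1} is then $\sum_\alpha \int_{\alpha'} \omega,$ and $\alpha \setminus \alpha'$ has volume $O(1/N).$ The next two bounds are clear. For the last one, note that $\iota_S^*\Theta_j$ restricts to zero on $\alpha' \times \partial Q.$ The rest of $E_\alpha$ lies over the six sets $\{b_u+b_v=1/N\} \subseteq \alpha,$ each of which has area $O(1/N).$ This proves the claim.

We now compute
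\[
\mathcal I=\frac{1}{N^4|Q|}\sum_{S \in \mathcal S} \varepsilon_S\int_{\alpha' \times Q} \iota_S^*\big((z_1\sigma_{S, 1}+z_2\sigma_{S, 2})\Theta\big)
\]
in two ways. By \eqref{H1} and \eqref{E1}, $\mathcal I=1+O(A/N).$

On the other hand, \eqref{exact} and Stokes' theorem turn $\mathcal I$ into a sum of boundary integrals. By \eqref{H2} and \eqref{E2}, the sets $E_\alpha$ contribute $O(A/N).$ The two facets containing a triangle $\tau$ induce opposite orientations on it, and they also have opposite signs. Hence the $2N$ terms belonging to a wall $T$ over $\tau$ add up to
\[
\pm\frac{1}{N^4|Q|}\sum_{j=1}^2 \int_{\tau' \times Q} \iota_T^*\Big(\Big(\sum_{S \in \mathcal S_T} \sigma_{S, j}\Big)\Theta_j\Big),
\]
where $\iota_T$ is the common restriction of the maps $\iota_S,$ $S \in \mathcal S_T.$ By \eqref{H2} and \eqref{E2}, this is $O(A/N^4).$ There are $O(N^3)$ walls, so $\mathcal I=O(A/N).$ Comparing the two results, we get $1=O(A/N).$
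\end{proof}

We can now assemble the convex body.

\begin{proof}[Proof of Theorem~\ref{thm-constant}]
Write the points of $\C^n$ as $Z=(x, w, \tilde{w}),$ where $x=(z, \zeta) \in \C^2 \times \C^4,$ $w \in \C^6$ and $\tilde{w} \in \C^{n-12}.$ Fix $K \in \mathscr K_n$ and $0<\rho<1.$ We make the following choices, in this order.

Let $P$ be given by Lemma~\ref{lem-polytope} for $K_0=\pi(K),$ viewed in $\C^2.$ Take any integer $N \Ge 5$ with
\begin{equation} \label{choice-N}
N>805\,C_PM.
\end{equation}
Take $\delta$ so small that Lemma~\ref{lem-Stokes} applies, and that Lemma~\ref{lem-affine} applies to $C=\{(z, \re \zeta) : Z \in \rho K\}.$ This gives the functions $\lambda_S.$ Let $\phi(s)=\sum_{l=1}^J \phi_ls^l$ be given by Lemma~\ref{lem-peak}, and let
\[
\Lambda=\{l\lambda_S : 1 \Le l \Le J, ~S \in \mathcal S\}.
\]
The elements $l\lambda_S$ are distinct by Lemma~\ref{lem-affine}(i). Finally, let $W,$ $u_\lambda$ and $\nu_\lambda$ be given by Lemma~\ref{lem-param} with $\epsilon=1/N.$

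\smallskip
{\it Step 1. The body.} Put
\[
E=D \times W \times \{0\}, \quad H=\conv\big(\rho K \cup (P \times \{0\})\big), \quad K_1=\conv(E \cup H).
\]
On $E$ we have $z \in P,$ $|\re \zeta| \Le 1/N,$ $\im \zeta \in Q$ and $|w| \Le 1/N.$ It follows that $\pi(K_1) \subseteq P \times \{0\} \subseteq K_1$ and
\begin{equation} \label{close}
\rho K \subseteq K_1 \subseteq K+\tfrac{3}{N}\mathbb B.
\end{equation}
In particular, $K_1 \in \mathscr K_n.$ By Lemma~\ref{lem-affine}(i), there is a $c>0$ such that $\re \lambda_S \Ge c$ on $H$ for every $S.$

\smallskip
{\it Step 2. The function.} For $k \Ge 2,$ consider the entire function
\[
F(Z)=F(x, w)=\sum_{S \in \mathcal S} \varepsilon_S\sum_{l=1}^J \phi_l\,e^{-kl\lambda_S(x)}\,u_{l\lambda_S}(w).
\]
We claim that, for large $k,$
\begin{equation} \label{bound-F}
\|F\|_{K_1} \Le 7, \qquad |F(0)| \Le 1/N.
\end{equation}
Write $Z \in K_1$ as $(1-\theta)Z'+\theta Z'',$ with $Z'=(x', w', 0) \in E,$ $Z'' \in H$ and $0 \Le \theta \Le 1.$ Then
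\begin{equation} \label{lower}
\re \lambda_S(x) \Ge (1-\theta)\re \lambda_S(x')+c\,\theta \Ge 0, \quad S \in \mathcal S.
\end{equation}
So all the exponentials in $F(Z)$ have modulus at most $1.$ Also, $|w-w'| \Le \theta \operatorname{diam} K_1.$ Hence there is a $\theta_0 \in (0, 1/2],$ independent of $k$ and $Z,$ such that $|F(x, w)-F(x, w')| \Le 1$ whenever $\theta \Le \theta_0.$ By Lemma~\ref{lem-param}(ii),
\[
|F(x, w')| \Le \max_{\chi \in \widehat{\Gamma}} \Big|\sum_{S \in \mathcal S} \varepsilon_S\,\phi\big(\chi(\lambda_S)e^{-k\lambda_S(x)}\big)\Big|.
\]
If $\theta \Le \theta_0,$ then $k(1-\theta) \Ge 1,$ and by \eqref{lower} the homomorphism $\lambda \mapsto \chi(\lambda)e^{-k\lambda(x)}$ satisfies \eqref{dominated} with the point $x' \in D.$ Lemma~\ref{lem-peak} gives $|F(x, w')| \Le 6,$ and so $|F(Z)| \Le 7.$ If $\theta \Ge \theta_0,$ then by \eqref{lower}, $|F(Z)|$ is at most $e^{-kc\theta_0}$ times a constant independent of $k$ and $Z.$ Since $0 \in H,$ this proves \eqref{bound-F}.

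Fix such a $k.$ Let $K_2=K_1+r\mathbb B,$ where $0<r \Le 1/N$ is so small that $\|F\|_{K_2} \Le 8.$ Then $K_2 \in \mathscr K_n$ and $E \subseteq K_2^\circ.$ By \eqref{close}, $K_2$ is as close to $K$ as we wish, provided that $\rho$ is close to $1$ and $N$ is large. It remains to show that $\gamma(K_2, 0) \Ge M.$

\smallskip
{\it Step 3. The slice operators.} For a cell $S$ and a function $g$ holomorphic near $E,$ define
\[
(\mathscr P_Sg)(x)=\sum_{l=1}^J e^{kl\lambda_S(x)}\int_W g(x, w, 0)\,d\nu_{l\lambda_S}(w).
\]
This function is holomorphic near $D.$ The operator $\mathscr P_S$ commutes with multiplication by $z_1$ and $z_2.$ By Lemma~\ref{lem-param}(i),
\begin{equation} \label{slice-F}
\mathscr P_SF=\varepsilon_S\,\phi(1)=\varepsilon_S.
\end{equation}
Moreover, for every cell $S$ and every wall $T,$
\begin{equation} \label{slice-bound}
\|\mathscr P_Sg\|_{Y_S} \Le 5\|g\|_E, \qquad \Big\|\sum_{S \in \mathcal S_T} \mathscr P_Sg\Big\|_{Y_T} \Le 5\|g\|_E.
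\end{equation}
Indeed, let $X$ be a cell or a wall, and let $\Gamma_X$ be the subgroup of those $\lambda \in \Gamma$ whose real part vanishes on $X.$ By Lemma~\ref{lem-affine}(i), $l\lambda_S \in \Gamma_X$ if and only if every vertex of $X$ is a vertex of $S.$ For $x \in Y_X,$ the map $\lambda \mapsto e^{k\lambda(x)}$ is a unimodular character of $\Gamma_X.$ Both estimates now follow from \eqref{subgroup}, applied to $c_\lambda=\int g(x, w, 0)\,d\nu_\lambda(w),$ and Lemma~\ref{lem-param}(iii).

\smallskip
{\it Step 4. Conclusion.} Suppose that $\gamma(K_2, 0)<M.$ Then $F=F(0)+\sum_j Z_jg_j$ on $K_2^\circ,$ with holomorphic $g_j$ bounded by $8M.$ Let $h=F-z_1g_1-z_2g_2.$ On $E,$ the ten coordinates of $(\zeta, w)$ have modulus at most $2/N,$ and $\tilde{w}=0.$ Hence
\[
\|h\|_E \Le \frac1N+10 \cdot \frac2N \cdot 8M \Le \frac{161M}{N}.
\]
Put $\sigma_{S, j}=\mathscr P_Sg_j,$ $j=1, 2.$ By \eqref{slice-F},
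\[
z_1\sigma_{S, 1}+z_2\sigma_{S, 2}-\varepsilon_S=-\mathscr P_Sh.
\]
By \eqref{slice-bound}, the conditions \eqref{H1} and \eqref{H2} hold with $A=805M.$ Lemma~\ref{lem-Stokes} gives $N \Le 805\,C_PM,$ which contradicts \eqref{choice-N}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main} and a consequence} \label{S5}

Klee \cite{Kl1959} showed that most convex bodies are smooth and strictly convex. We check that this remains true within $\mathscr K_n.$

\begin{lemma} \label{lem-Klee}
The strictly convex bodies with $C^1$ boundary form a dense $G_\delta$ subset of $\mathscr K_n.$
\end{lemma}
\begin{proof}
A convex body has $C^1$ boundary if and only if it has a unique outer unit normal at each boundary point. For $m \Ge 1,$ the bodies having two outer unit normals at distance at least $1/m$ at some point form a closed set. So do the bodies whose boundary contains a segment of length at least $1/m.$ By Baire's theorem, it suffices to show that each of the two properties holds on a dense subset of $\mathscr K_n.$

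Let $K \in \mathscr K_n$ and $r>0.$ The body $K+r\mathbb B$ belongs to $\mathscr K_n$ and has $C^1$ boundary. The Minkowski functional $p_K$ of $K$ satisfies $p_K \circ \pi \Le p_K,$ so the strictly convex body $\{Z : p_K(Z)+r|Z| \Le 1\}$ also belongs to $\mathscr K_n.$ Both bodies tend to $K$ as $r \to 0.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $a \in \Pi$ and an integer $M \Ge 1,$ let
\[
\mathscr U_a=\{K \in \mathscr K_n : a \in K^\circ\}, \qquad \mathscr F_{a, M}=\{K \in \mathscr U_a : \gamma(K, a) \Le M\}.
\]
The set $\mathscr U_a$ is open. If $K_i \to K,$ then every compact subset of $K^\circ$ lies in $K_i^\circ$ for large $i,$ and $\|f\|_{K_i} \to \|f\|_K$ for every entire $f.$ By Montel's theorem, $\mathscr F_{a, M}$ is relatively closed in $\mathscr U_a.$

If $K \in \mathscr U_a,$ then $K-a \in \mathscr K_n.$ By Theorem~\ref{thm-constant}, $K-a$ is a limit of bodies $K_i \in \mathscr K_n$ with $\gamma(K_i, 0) \Ge M+1.$ For large $i,$ the body $K_i+a$ lies in $\mathscr U_a \setminus \mathscr F_{a, M}.$ Thus $\mathscr F_{a, M}$ has empty interior, and so it is nowhere dense in $\mathscr K_n.$

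Let $\Pi_0$ be a countable dense subset of $\Pi.$ By Baire's theorem and Lemma~\ref{lem-Klee}, there is a dense $G_\delta$ set of bodies $K$ which satisfy (i) and lie in none of the sets $\mathscr F_{a, M}$ with $a \in \Pi_0.$ For such $K,$ we have $\gamma(K, a)=\infty$ on a dense subset of $K^\circ \cap \Pi.$ By the last part of Lemma~\ref{basic}, this holds on all of $K^\circ \cap \Pi.$ The equivalence in the same lemma now gives (ii). The final assertion follows since $\mathbb B \in \mathscr K_n.$
\end{proof}

Gleason's original question was about finite generation. This form of the problem has a negative answer as well, and the range of the row of coordinate multipliers is not closed (cf. \cite[Lemma~5.1]{BCG2023}).

\begin{corollary} \label{coro-ideal}
Let $\Omega$ be as in Theorem~\ref{thm-main} and let $a \in \Omega \cap \Pi.$ Then the ideal $\mathcal J_a=\sum_j (Z_j-a_j)A(\Omega)$ is not closed, and the maximal ideal $\mathcal I_a=\{f \in A(\Omega) : f(a)=0\}$ is not finitely generated.
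\end{corollary}
\begin{proof}
The polynomials are dense in $A(\Omega),$ and those vanishing at $a$ lie in $\mathcal J_a.$ So $\mathcal J_a$ is dense in $\mathcal I_a.$ By Theorem~\ref{thm-main}, $\mathcal J_a \neq \mathcal I_a,$ and hence $\mathcal J_a$ is not closed.

If $h_1, \ldots, h_m$ generated $\mathcal I_a,$ then $g \mapsto \sum_i h_ig_i$ would map $A(\Omega)^m$ onto $\mathcal I_a.$ Surjectivity is stable under small perturbations, so we could replace the $h_i$ by polynomials vanishing at $a.$ This would give $\mathcal I_a=\mathcal J_a.$
\end{proof}

\section{Concluding remarks}

The number $12=2+4+6$ comes from the construction, and we do not claim that it is the least dimension in which a convex counterexample exists. Theorem~\ref{thm-linear} shows that linear solutions can already fail to exist in dimension $3.$

The bodies built in Section~\ref{S4} are not balanced, and our proof does not decide whether Gleason's problem can fail on the unit ball of a finite dimensional complex normed space. In particular, Corollary~\ref{coro-matrix} shows that the hypothesis of \cite[Theorem~C]{Ki2026} cannot be verified for $p, q \Ge 2$ by any linear formula, but it does not exclude solutions which depend nonlinearly on $f.$

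Finally, Theorem~\ref{thm-main} gives failure at all points of a two-dimensional slice. It is natural to ask {\it whether, for a generic convex body in $\C^n$ with $n$ large, Gleason's problem fails at every interior point.} By the argument of Section~\ref{S5}, it would be enough to prove Theorem~\ref{thm-constant} without the assumption $\pi(K) \subseteq K.$

\end{document}
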